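\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\n}[1]{\mathsf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\three}{\mathbf{3}}

\begin{document}
\title[Special Cohen-Macaulay modules]{A Short Proof of the Classification
of Special Cohen-Macaulay Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iyama and Wemyss which lists the
special Cohen-Macaulay (=CM) modules over every two dimensional quotient
singularity. The action of the scalars on the minimal resolution leads to one
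formula, valid for all non-cyclic groups and in all ranks, which expresses the
module attached to an exceptional curve in terms of the fundamental cycle and
a power of one of Klein's forms. The positions of the specials in the AR
quiver follow by substitution, with no counting on the quiver.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a small finite subgroup of $GL(2,\C)$. Wunram \cite{Wun88} extended
the McKay correspondence to $G$ by matching the exceptional curves on the
minimal resolution of $\C^2/G$ with certain indecomposable CM modules, called
special. His theorem gives the rank and the first Chern class of these
modules, but does not say which representations of $G$ they come from.

That question was answered by Iyama and Wemyss \cite[Theorem 10.1]{IW10}. They
characterize the specials homologically, and then compute Ext groups and
syzygies by counting on the Auslander-Reiten (=AR) quiver, using the theory of
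ladders in $\tau$-categories. One count is made for the dihedral groups, and
separate counts for each of fifteen infinite families and twelve further
groups. Later \cite{IW19} they found a conceptual argument, using weighted
projective lines, for star shaped graphs with reduced fundamental cycle. There
all indecomposable specials have rank one. That argument does not cover the
twelve further groups, nor the dihedral groups $\mathbb{D}_{n,q}$ with $n<2q$.

In this paper we treat all ranks at once. The elements of a CM module are
equivariant maps from $\C^2$ to a representation. We show that an
indecomposable special module of rank $r$ contains $r-1$ homogeneous maps
which are independent at every non-zero point, and one more which makes their
determinant a power of a Klein form. The vanishing that defines speciality
then fixes the degrees of these maps. Each degree is the number of a column of
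the AR quiver containing the module, and evaluating at an eigenvector gives
the row. This is Theorem~\ref{main} and Corollary~\ref{position}; what follows
them is substitution.

Besides classical facts, the inputs are Wunram's theorem and Brieskorn's list
of dual graphs \cite{Bri68}. Both are used in the dihedral case of
\cite{IW10}, although the counts there in types $\mathbb{T}$, $\mathbb{O}$ and
$\mathbb{I}$ are independent of them. We use no result of \cite{IW10} or
\cite{IW19}.

The paper is arranged as follows. Section 2 recalls the minimal resolution and
cuts its fundamental cycle into layers. Section 3 proves the formula, and
Section 4 converts it into coordinates on the AR quiver. Sections 5--9 apply
it to the five types, and Section 10 states the classification.

The cyclic case is due to Wunram \cite{Wun87}, and dihedral groups were also
treated by Nolla de Celis \cite{NdC09}. In rank one our formula agrees with
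the description in \cite{IW19}. For subgroups of $SL(2,\C)$, related formulas
for determinants and for characters are in \cite{Bry96} and \cite{Ros04}.
Several devices below are borrowed. The study of these bundles through the
degeneracy of their sections goes back to \cite{GV83,AV85}, and the sequence
\eqref{ext} is a graded form of one in \cite[\S3.5]{VdB04}. Our layers group
the steps of Laufer's algorithm \cite{Lau72} in the manner of N\'emethi
\cite{Nem05}. Evaluating covariants at an eigenvector is an idea of Springer
\cite{Spr74}.

\medskip\noindent{\bf Conventions }
We put $V=\C^2$ and $R=\C[[x,y]]^G$. That $G$ is small means that it acts
freely on $V\setminus0$. The groups are named as in \cite{Rie77,IW10}. A
\emph{covariant} with values in a representation $\rho$ is a $G$-equivariant
polynomial map $V\to\rho$. The covariants form a graded $\C[x,y]^G$-module
$M_\rho$. By \cite{Aus86}, sending $\rho$ to the completion of $M_\rho$ is a
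bijection from irreducible representations to indecomposable CM $R$-modules,
and the arrows of the AR quiver go from $\rho$ to the summands of
$\rho\otimes V$. We use the same name for a representation and its module. A
CM module $M$ is \emph{special} if $M\otimes_R\omega_R$ modulo torsion is CM.
In particular $R$ is special, and if $G\leq SL(2,\C)$ then $\omega_R\cong R$
and every CM module is special.

\section{Geometry of the minimal resolution}

Let $\pi\colon Y\to V/G$ be the minimal resolution and $E$ its reduced
exceptional divisor, a tree of smooth rational curves. The \emph{fundamental
cycle} $Z$ is the least exceptional cycle $Z\geq E$ with $Z\cdot C\leq0$ for
all exceptional curves $C$ \cite{Art66}. For exceptional cycles $D,D'>0$ write
$\chi(D)=\chi(\cO_D)$, so that
\[
\chi(D+D')=\chi(D)+\chi(D')-D\cdot D'.
\]
The singularity is rational, so $H^1(\cO_D)=0$. Thus $\chi(D)\geq1$, with
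equality if $D$ is reduced and connected.

The sheaf $\cM_\rho=\pi^*M_\rho/\text{torsion}$ is a vector bundle of rank
$\dim\rho$, generated by $M_\rho$ \cite{AV85,Esn85}. Under the \'etale map
$V\setminus0\to Y\setminus E$ it pulls back to the trivial bundle with fibre
$\rho$. The module $H^1(\cM_\rho^\vee)$ has finite length, so it is unchanged
by completion.

\begin{thm}\cite[1.2]{Wun88}\label{wunram}
A representation $\rho$ is special if and only if $H^1(\cM_\rho^\vee)=0$.
There is a bijection $C\mapsto\rho_C$ from the exceptional curves to the
non-trivial irreducible special representations, such that $\cM_{\rho_C}$ has
degree $1$ on $C$ and degree $0$ on the other exceptional curves. The
dimension of $\rho_C$ is the coefficient of $C$ in $Z$.
\end{thm}

We recall the shape of $Y$ from \cite[\S2]{Bri68}. The \emph{$i$-series} of a
Hirzebruch-Jung continued fraction $p/q=[\alpha_1,\dots,\alpha_N]$ is given by
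\begin{equation}\label{iseries}
i_0=p,\qquad i_1=q,\qquad i_{j-1}-\alpha_ji_j+i_{j+1}=0\quad(1\leq j\leq N).
\end{equation}
It decreases to $i_N=1$, $i_{N+1}=0$. If $\frac1p(1,q)$ acts on coordinates
$(\xi,\eta)$, the minimal resolution of the quotient contains a chain of
curves $E_0,\dots,E_{N+1}$, with neighbours meeting transversally. Here $E_0$
and $E_{N+1}$ are the strict transforms of $\eta=0$ and $\xi=0$ respectively,
and the others are exceptional with $E_j^2=-\alpha_j$.

From now on, except in Section 5, $G$ is not cyclic. It contains an even
number $2m$ of scalars, and its image $\overline G$ in $PGL(V)$ has three
non-free orbits on $\mathbb{P}(V)$. An orbit with stabilizers of order $p$ is
cut out by a square-free semi-invariant $f$ of degree $|\overline G|/p$, its
\emph{ground form}.

Blow up the origin of $V$ and divide by $G$. The exceptional line becomes the
\emph{central curve} $E_0=\mathbb{P}(V)/\overline G$. Given a point of
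$\mathbb{P}(V)$, choose coordinates in which it is $y=0$ and its stabilizer is
diagonal. Near this point the quotient has the form $\frac1p(1,q)$ in the
coordinates
\begin{equation}\label{chart}
(\xi,\eta)=(y/x,\;x^{2m}),
\end{equation}
where $p=1$ on the free orbits. Resolving the three singular points gives $Y$.
Thus each ground form $f$ gives an \emph{arm} $E_1,\dots,E_N$ attached to
$E_0$, followed by the non-compact strict transform $E_{N+1}$ of $\{f=0\}/G$.
Writing $E_0^2=-b$ with $b\geq2$, the possibilities are as follows
\cite[2.11]{Bri68}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
G&\text{arms}&\deg f&m\\ \hline
\mathbb{D}_{n,q}&[2],\ [2],\ [\alpha_2,\dots,\alpha_N]&q,\ q,\ 2&n-q\\
\mathbb{T}_m&2/1,\ 3/k,\ 3/l&6,\ 4,\ 4&6b-3-2k-2l\\
\mathbb{O}_m&2/1,\ 3/k,\ 4/l&12,\ 8,\ 6&12b-6-4k-3l\\
\mathbb{I}_m&2/1,\ 3/k,\ 5/l&30,\ 20,\ 12&30b-15-10k-6l
\end{array}
\]
In the first row $1<q<n$, $n/q=[\alpha_1,\dots,\alpha_N]$ and $b=\alpha_1$. In
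the second we take $k\leq l$. All fractions are in lowest terms and exceed
$1$, so in the last three rows $m$ determines $b$, $k$ and $l$.

\begin{defin}
Define reduced connected cycles $F_s$, the \emph{layers}, and their partial
sums $Z_s=F_0+\dots+F_{s-1}$ as follows. Put $Z_0=0$ and $F_0=E$. For
$s\geq1$, stop if $Z_s\cdot E_0\leq0$. Otherwise let $F_s$ consist of $E_0$
and, on each arm, the longest initial run of exceptional curves $C$ with
$Z_s\cdot C=0$.
\end{defin}

\begin{lemma}\label{layers}
The process stops, and $Z=\sum F_s$. We have $Z_s\cdot E_0=1$ for every layer
$F_s$ with $s\geq1$, and $H^0(\cO_Z)=\C$.
\end{lemma}

\begin{proof}
We show by induction on $s\geq1$ that $Z_s\leq Z$, that $\chi(Z_s)=1$, and
that $Z_s\cdot C\leq0$ for $C\neq E_0$. Such a curve $C$ has $C^2\leq-2$ and
at most two neighbours, so this holds for $Z_1=E$. If $Z_s\cdot E_0\leq0$ then
$Z_s=Z$ by minimality. Otherwise $1\leq\chi(Z_s+E_0)=2-Z_s\cdot E_0$, so
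$Z_s\cdot E_0=1$. Then $Z_s\cdot F_s=1$ and $\chi(Z_{s+1})=1$.

Add the curves of $F_s$ to $Z_s$ one at a time, moving outwards from $E_0$. If
$C$ is about to be added to a cycle $D\leq Z$, then $D\cdot C=1$. Hence
$(Z-D)\cdot C<0$, and so $D+C\leq Z$. This proves $Z_{s+1}\leq Z$.

Finally let $C\neq E_0$. Then $F_s\cdot C\leq0$, unless $C$ meets $F_s$ without
lying in it. In that case $F_s\cdot C=1$ and $Z_s\cdot C\leq-1$. Either way
$Z_{s+1}\cdot C\leq0$. The process stops because the $Z_s$ increase and are
bounded by $Z$.
\end{proof}

\begin{lemma}\label{few}
\begin{itemize}
\item[(a)] If $b\geq3$ then $Z=E$.
\item[(b)] If $b=2$ then $F_1$ consists of $E_0$ and the initial run of
$(-2)$-curves on each arm, the last curve of an arm being always excluded. We
have $Z=E+F_1$ unless $G$ is $\mathbb{T}_1$, $\mathbb{O}_1$, $\mathbb{I}_1$ or
$\mathbb{I}_7$.
\item[(c)] For $\mathbb{I}_7$ we have $Z=E+F_1+F_2$, where $F_2$ consists of
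$E_0$ and the arm $[2]$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $E\cdot E_0=3-b$, and on an arm $E\cdot E_j=2-\alpha_j$ for $j<N$ and
$E\cdot E_N<0$. This gives (a) and the description of $F_1$. Next,
$Z_2\cdot E_0$ is one less than the number of arms which $F_1$ enters. It
enters two only if they are $3/2$ and one of $3/2$, $4/3$, $5/4$, $5/3$, which
gives the four groups listed. For $\mathbb{I}_7$ the cycle $Z_2$ has
intersection numbers $0,-1,-1$ with the first curves of the arms, and then
$Z_3\cdot E_0=0$.
\end{proof}

Here are the arms occurring in types $\mathbb{T}$, $\mathbb{O}$ and
$\mathbb{I}$. We underline $i_t$ if $E_t$ lies in $F_1$ when $b=2$.
\begin{equation}\label{arms}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
\text{fraction}&p/1&3/2&4/3&5/2&5/3&5/4\\ \hline
\text{arm}&[p]&[2,2]&[2,2,2]&[3,2]&[2,3]&[2,2,2,2]\\
i_1,\dots,i_N&1&\underline2,1&\underline3,\underline2,1&2,1&
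\underline3,1&\underline4,\underline3,\underline2,1
\end{array}
\end{equation}

\section{Covariants of special Cohen-Macaulay modules}

The scalars $T=\C^*$ act on $Y$ and fix $E_0$ pointwise. Since $\pi$ is
proper, every non-empty closed $T$-stable subset of $Y$ meets $E$. The
$T$-stable irreducible curves are the exceptional curves and the strict
transforms of images of lines through $0\in V$. Apart from the three curves
$E_{N+1}$, the latter meet $E_0$ away from the arms.

The bundles $\cM_\rho$ are $T$-equivariant. The cohomology of an equivariant
sheaf, and its fibre at a fixed point, are graded by \emph{weight}, normalized
so that a function or covariant of degree $d$ has weight $d$. Fix a point
$P\in E_0$ away from the arms. By \eqref{chart}, the fibre of $\cO(-E_0)$ at
$P$ has weight $2m$.

\begin{thm}\label{main}
Take an arm with ground form $f$, and let $C=E_t$ with $0\leq t\leq N$. Put
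\[
h=f^{i_t},\qquad J=\{s\mid C\subseteq F_s\},
\]
and define $a$ by $\sum_{s\in J}(a-2ms)=\deg h$. Then $\dim\rho_C=|J|$, and
there are homogeneous covariants $u_s\colon V\to\rho_C$ for $s\in J$ such that
\begin{itemize}
\item[(a)] the $u_s$ with $s\neq0$ are linearly independent at every point of
$V\setminus0$;
\item[(b)] the determinant of $(u_s)_{s\in J}$ is a non-zero scalar multiple
of $h$;
\item[(c)] $u_s$ has degree $a-2ms$.
\end{itemize}
\end{thm}

\begin{proof}
Write $M$ and $\cM$ for the module and the bundle of $\rho_C$. Their rank is
$r=|J|$, by Theorem~\ref{wunram} and Lemma~\ref{layers}. We construct
covariants $u_0,\dots,u_{r-1}$, and index them by $J$ at the end.

(a) Since $\cM$ is globally generated, it restricts to
$\cO^{r-1}\oplus\cO(1)$ on $C$ and is trivial on the other exceptional curves.
The homogeneous elements of $M$ generate $\cM$, so among them are
$u_1,\dots,u_{r-1}$ which project to a basis of $H^0(C,\cO^{r-1})$. These are
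independent at every point of $C$. Sections of a trivial bundle on
$\mathbb{P}^1$ which are independent at one point are independent everywhere.
As $E$ is connected, $u_1,\dots,u_{r-1}$ are therefore independent along $E$.
The locus where they are dependent is closed and $T$-stable, hence empty. This
proves (a), and gives an equivariant exact sequence
\begin{equation}\label{ext}
0\to\bigoplus_{j=1}^{r-1}\cO_Y\,u_j\to\cM\to\cL\to0,
\end{equation}
where $\cL$ is a line bundle of degree $1$ on $C$ and $0$ on the other
exceptional curves.

(b) The map $M\to H^0(\cL|_C)$ is onto, since no proper subspace of
$H^0(\cO(1))$ generates $\cO(1)$. The point $E_t\cap E_{t+1}$ is fixed by $T$,
so we can choose a homogeneous $u_0\in M$ whose image in $H^0(\cL|_C)$
vanishes there and nowhere else. Let $B$ be the divisor of $u_0$ as a section
of $\cL$. On any exceptional curve other than $C$ this section vanishes
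identically or nowhere. Moving away from $C$, we see that $B\cap E$ lies in
$E_{t+1}\cup\dots\cup E_{N+1}$. The components of $B$ are $T$-stable, so
\[
B=c_{t+1}E_{t+1}+\dots+c_{N+1}E_{N+1}.
\]
By \eqref{iseries}, the cycle $A=i_tE_t+\dots+i_NE_N$ satisfies $A\cdot E_j=0$
for $t<j\leq N$, and $A\cdot E_{N+1}=1$. Hence
\[
c_{N+1}=A\cdot B=A\cdot c_1(\cL)=i_t.
\]
By \eqref{ext}, $B$ is also the divisor of $u_0\wedge\dots\wedge u_{r-1}$.
Pulling back to $V\setminus0$, we find that the polynomials
$\det(u_0,\dots,u_{r-1})$ and $f^{i_t}$ have the same divisor. This proves
(b).

(c) Put $d_j=\deg u_j$. The fibres of $\pi$ have dimension at most one, so
$H^1(\cM^\vee|_Z)$ is a quotient of $H^1(\cM^\vee)=0$. Dualizing \eqref{ext}
and restricting to $Z$ therefore gives a graded surjection
\begin{equation}\label{conn}
\bigoplus_{j=1}^{r-1}H^0(\cO_Z)\,u_j^\vee\longrightarrow H^1(\cL^\vee|_Z).
\end{equation}
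The source has dimension $r-1$ and weights $-d_1,\dots,-d_{r-1}$.

The sheaf $\cL^\vee|_Z$ has a filtration with quotients
$\cK_s=\cL^\vee(-Z_s)|_{F_s}$. A line bundle on $F_s$ of degree $-1$ on one
component and $0$ on the others has no non-zero sections and has Euler
characteristic zero, so all its cohomology vanishes. This applies to $\cK_0$.
For $s\geq1$, the bundle $\cO(-Z_s)$ has degree $-1$ on $E_0$ by
Lemma~\ref{layers}, and degree $0$ on the rest of $F_s$. So the same remark
applies to $\cK_s$ if $s\notin J$, and to $\cK_s(P)$ if $0\neq s\in J$. In the
last case the sequence
\[
0\to\cK_s\to\cK_s(P)\to\cK_s(P)|_P\to0
\]
shows that $H^0(\cK_s)=0$ and $H^1(\cK_s)\cong\cK_s(P)|_P$. This line has
weight $2ms-d_0$, because $u_0$ generates $\cL$ at $P$, the coefficient of
$E_0$ in $Z_s$ is $s$, and $T$ acts trivially on $E_0$.

Thus the target of \eqref{conn} has dimension $r-1$, with weights $2ms-d_0$
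for $0\neq s\in J$, and \eqref{conn} is an isomorphism. We may therefore index
the covariants by $J$ so that $\deg u_s=d_0-2ms$. By (b) these degrees add up
to $\deg h$, so $d_0=a$.
\end{proof}

\begin{remark}
The theorem gives the whole character of $\rho_C$. By (b), $\det\rho_C$ is the
character of the semi-invariant $h$. If $g\in G$ and $gv=\lambda v$ with
$v\neq0$, then by (a) and (c) the vectors $u_s(v)$ with $s\neq0$ are
independent eigenvectors of $\rho_C(g)$, with eigenvalues $\lambda^{a-2ms}$.
The determinant supplies the one remaining eigenvalue.
\end{remark}

\section{Coordinates on Auslander-Reiten quivers}

Let $\Gamma=TG\cap SL(V)$, the binary polyhedral group with $T\Gamma=TG$. Let
$\sigma$ be an irreducible representation of $\Gamma$, and let $d$ be an
integer with $\sigma(-1)=(-1)^d$. We write $(\sigma,d)$ for the restriction to
$G$ of the representation
\[
z\gamma\mapsto z^d\sigma(\gamma)\qquad(z\in T,\ \gamma\in\Gamma)
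\]
of $T\Gamma$. It is irreducible. Conversely, let $\rho$ be an irreducible
representation of $G$ on which the scalars $z\in G$ act by $z^d$. Then $\rho$
extends uniquely to $TG$ with every $z\in T$ acting by $z^d$, so
$\rho=(\sigma,d)$ for a unique $\sigma$.

Write $\one$ and $\two$ for the trivial and the natural representation of
$\Gamma$. Then $R=(\one,0)$ and $V=(\two,1)$. Hence $(\sigma,d)\otimes V$ is
the sum of the $(\sigma',d+1)$, where $\sigma'$ runs over the neighbours of
$\sigma$ in the McKay graph $\widetilde\Delta$ of $\Gamma$. So $(\sigma,d)$ is
the vertex in \emph{row} $\sigma$ and \emph{column} $d$ of the cover
$\mathbb{Z}\widetilde\Delta$ of the AR quiver \cite{AR86}, columns being
numbered from $R$. The pictures in \cite{IW10} are drawn on this cover.

We also have $R=(\varepsilon,2m)$ for a unique character $\varepsilon$ of
$\Gamma$, and the AR quiver is obtained from the cover by the identifications
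\begin{equation}\label{period}
(\sigma,d)=(\sigma\varepsilon,d+2m).
\end{equation}
If $\Gamma\leq G$ then $\varepsilon=\one$. This is so for $\mathbb{O}_m$ and
$\mathbb{I}_m$, and for $\mathbb{T}_m$ with $3\nmid m$.

\begin{cor}\label{position}
In Theorem~\ref{main} we have $\rho_C=(\sigma,d)$, where $\dim\sigma=|J|$ and
\[
d=\begin{cases}
\deg h&\text{if }J=\{0\},\\
\frac12\deg h-ms&\text{if }J=\{0,s\},\ s>0,\\
\frac13\deg h-2m&\text{if }J=\{0,1,2\}.
\end{cases}
\]
In the first case $\sigma$ is the character of $\Gamma$ given by $h$, and
$M_{\rho_C}$ is the rank one module containing $h$. In the other two cases, if
$\zeta$ is an eigenvalue of $\gamma\in\Gamma$ then $\zeta^d$ is an eigenvalue
of $\sigma(\gamma)$.
\end{cor}

\begin{proof}
The covariant $u=u_{\max J}$ has degree $d$, by Theorem~\ref{main}(c). So the
scalars $z\in G$ act on $\rho_C$ by $z^d$, and $u$ is $TG$-equivariant for the
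corresponding extension of $\rho_C$. In the first case $u$ is a multiple of
$h$. In the others $u$ vanishes only at the origin, and $\gamma v=\zeta v$
gives $\sigma(\gamma)u(v)=u(\zeta v)=\zeta^du(v)$.
\end{proof}

The characters of the ground forms, quoted below, are classical \cite{Kle84}.

\section{Type $\mathbb{A}$}

Let $G=\mathbb{A}_{n,q}=\frac1n(1,q)$ with $n/q=[\alpha_1,\dots,\alpha_N]$, and
let $S_j$ be the rank one module containing $x^j$.

\begin{lemma}\label{A}
The special module of $E_t$ is $S_{i_t}$, for $1\leq t\leq N$.
\end{lemma}

\begin{proof}
Here $E$ is a chain, so $Z=E$ and the module has rank one. Repeat the proof of
Theorem~\ref{main}(b) with $T$ replaced by the diagonal torus, whose stable
curves are $E_0,\dots,E_{N+1}$. Then $u_0$ is a monomial with the same divisor
as $x^{i_t}$.
\end{proof}

\section{Type $\mathbb{D}$}

Let $G=\mathbb{D}_{n,q}$, and let $i_0,i_1,\dots$ be the $i$-series of
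$n/q=[\alpha_1,\dots,\alpha_N]$. Let $\nu$ be the largest integer with
$0\leq\nu\leq N-1$ such that $\alpha_t=2$ for all $t\leq\nu$. Thus $\nu=0$
exactly when $n>2q$.

The group $\Gamma$ is binary dihedral of order $4q$, with ground forms
$x^q\pm y^q$ and $xy$. Put $\zeta=e^{\pi\sqrt{-1}/q}$. The two dimensional
irreducible representations of $\Gamma$ are $\sigma_1,\dots,\sigma_{q-1}$,
where $\mathrm{diag}(\zeta,\zeta^{-1})$ has eigenvalues $\zeta^{\pm j}$ on
$\sigma_j$. As in \cite[\S6]{IW10}, let $V_j=(\sigma_j,j)$ be the modules on
the diagonal through $R$. Let $W_\pm$ be the two rank one modules in column
$q$ which end this diagonal; they contain $x^q\pm y^q$. Let $W_j$ be the rank
one module containing $(xy)^j$.

\begin{lemma}\label{D}
The first two arms give $W_+$ and $W_-$. The curve labelled $\alpha_t$ gives
$W_{i_t}$ if $t>\nu$, and gives $V_{i_{\nu+1}+(\nu-t)(n-q)}$ if
$1\leq t\leq\nu$.
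\end{lemma}

\begin{proof}
The first two arms have $h=x^q\pm y^q$. The third has $i$-series
$i_1,i_2,\dots$, so the curve labelled $\alpha_t$ has $h=(xy)^{i_t}$. By
Lemma~\ref{few} we have $J=\{0,1\}$ for the curves labelled
$\alpha_1,\dots,\alpha_\nu$, and $J=\{0\}$ for all others.
Corollary~\ref{position} now gives the rank one modules.

For $t\leq\nu$, \eqref{iseries} gives $i_t-i_{t+1}=i_0-i_1=m$. So the column is
\[
d=i_t-m=i_{t+1}=i_{\nu+1}+(\nu-t)m.
\]
Since $1\leq d\leq q-1$, the eigenvalue $\zeta^d$ forces the row to be
$\sigma_d$.
\end{proof}

\section{Type $\mathbb{T}$}

The sextic ground form is $\Gamma$-invariant. The quartics of the arms $3/k$
and $3/l$ have the two non-trivial characters of $\Gamma$, which we call
$\theta$ and $\theta^{-1}$ respectively. Their $j$-th powers, the sextic and
its square give the modules
\[
\n P_j=(\theta^j,4j),\quad \n Q_j=(\theta^{-j},4j),\quad
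\n H=(\one,6),\quad \n K=(\one,12).
\]
The rows of rank two are $\two$, $\two\theta$ and $\two\theta^2$.

\begin{lemma}\label{T}
If $3\mid m$ then $\varepsilon=\theta$. The rank two indecomposable specials
are $(\two\theta,3)$ and $(\two,1)$ for $\mathbb{T}_3$, and $(\two,1)$ for
$\mathbb{T}_5$.
\end{lemma}

\begin{proof}
If $3\mid m$ then $(k,l)=(1,2)$. Use the coordinates \eqref{chart} for the arm
$3/2$. Take $\gamma=\mathrm{diag}(\zeta,\zeta^{-1})\in\Gamma$ of order three,
and $z\in T$ with $z\gamma\in G$. This element multiplies $\xi$ by $\zeta$ and
$\eta$ by $z^{2m}$, so $z^{2m}=\zeta^2$ and
$\varepsilon(\gamma)=z^{-2m}=\zeta$. The quartic of the arm $3/1$ does not
vanish at $(1,0)$, so $\theta(\gamma)=\zeta^4=\zeta$. Hence
$\varepsilon=\theta$.

The curves in $F_1$ have $\deg h=12,8$ for $\mathbb{T}_3$, giving $d=3,1$, and
$\deg h=12$ for $\mathbb{T}_5$, giving $d=1$. When $d=1$ the covariant $u_1$ is
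linear, hence an isomorphism $V\to\rho_C$. When $d=3$, the determinant of
$(\two\theta^j,3)$ is $(\theta^{2j},6)=(\theta^{2j+1},12)$ by \eqref{period}.
It must equal $(\one,12)$ by Theorem~\ref{main}(b), so $j\equiv1$ modulo $3$.
\end{proof}

\section{Type $\mathbb{O}$}

The octic ground form is $\Gamma$-invariant, and the other two have the
non-trivial character $\one'$. With the names used in \cite[\S10]{IW10}, their
powers give
\[
\n D_j=((\one')^j,6j),\quad \n E_j=(\one,8j),\quad
\n F=(\one',12),\quad \n N=(\one,24).
\]
The rows of rank two are $\two$, $\two'=\two\otimes\one'$ and $\two''$, the
last of which factors through the symmetric group on three letters.

\begin{lemma}\label{O}
For $m=5,7,11$ the rank two indecomposable specials lie in the columns $d$
below. The row is $\two$ for $d=1,7$, it is $\two'$ for $d=5$, and it is
$\two''$ for $d=4$.
\[
\begin{array}{c|c|c|c}
m&5&7&11\\ \hline
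k,l&1,3&2,1&1,1\\
\deg h&24,18,12&24,16&24\\
d&7,4,1&5,1&1
\end{array}
\]
\end{lemma}

\begin{proof}
The degrees are those of $E_0$ and of the underlined entries in \eqref{arms},
and $d=\frac12\deg h-m$. An element of order eight with eigenvalues
$\zeta^{\pm1}$ on $\two$ has eigenvalues $\zeta^{\pm3}$ on $\two'$ and $\pm1$
on $\two''$. So Corollary~\ref{position} determines the row.
\end{proof}

\section{Type $\mathbb{I}$}

Here $\Gamma$ is perfect, so the ground forms are $\Gamma$-invariant. With the
names used in \cite[\S10]{IW10}, their powers give
\[
\n A_j=(\one,12j),\quad \n B_j=(\one,20j),\quad
\n C=(\one,30),\quad \n M=(\one,60).
\]
The rows of rank two and three are $\two$, $\three=\mathrm{Sym}^2\two$ and
their Galois conjugates $\two'$, $\three'$.

\begin{lemma}\label{I}
For $1<m<30$ the specials of the curves with $J=\{0,1\}$ lie in the columns
$d$ below. The row is $\two$ if $d\equiv\pm1$, and $\two'$ if $d\equiv\pm2$,
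modulo $5$.
\[
\begin{array}{c|c|c|c|c|c|c|c}
m&7&11&13&17&19&23&29\\ \hline
k,l&2,3&1,4&2,2&1,3&2,1&1,2&1,1\\
\deg h&40,36&60,48,36,24&60,40&60,36&60,40&60&60\\
d&13,11&19,13,7,1&17,7&13,1&11,1&7&1
\end{array}
\]
For these groups the only other indecomposable specials of rank above one are
$(\two,1)$ and $(\three',6)$, for $\mathbb{I}_7$.
\end{lemma}

\begin{proof}
The table is read from \eqref{arms} as in Lemma~\ref{O}. By Lemma~\ref{few},
two curves of $\mathbb{I}_7$ remain. The arm $[2]$ has $J=\{0,2\}$ and
$d=15-14=1$, and $E_0$ has $J=\{0,1,2\}$ and $d=20-14=6$. An element of order
five with eigenvalues $\zeta^{\pm1}$ on $\two$ has eigenvalues $\zeta^{\pm2}$
on $\two'$, and $1,\zeta^{\pm2}$ on $\three$. So Corollary~\ref{position}
determines every row.
\end{proof}

\section{Summary of the classification}

We can now state \cite[Theorem 10.1]{IW10}. In the table below each dual graph
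has a central curve of self-intersection $-b$, an arm $[2]$, and the two
further arms shown. The modules are listed in the order
\[
\text{central curve; arm }[2]\text{; second arm; third arm},
\]
each arm being read outwards. Thus the table also records the curve to which
each module belongs, and the ranks, in this order, are the coefficients of
$Z$. For $E_6$, $E_7$ and $E_8$ the cycle $Z$ is as usual the highest root.

\begin{thm}
Let $G$ be a small finite subgroup of $GL(2,\C)$. The indecomposable special
CM $R$-modules are $R$ and the following.
\begin{itemize}
\item[(a)] For $\mathbb{A}_{n,q}$, the modules $S_{i_1},\dots,S_{i_N}$.
\item[(b)] For $\mathbb{D}_{n,q}$, the modules $W_+$, $W_-$,
$W_{i_{\nu+1}},\dots,W_{i_N}$, and $V_{i_{\nu+1}+s(n-q)}$ for
$0\leq s\leq\nu-1$. The last occur exactly when $n<2q$.
\item[(c)] For $\mathbb{T}_m$, $\mathbb{O}_m$ and $\mathbb{I}_m$, the modules
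in the table.
\end{itemize}
{\scriptsize
\[
\renewcommand{\arraystretch}{1.45}
\setlength{\arraycolsep}{3pt}
\begin{array}{l|l|l|l}
\textnormal{group}&\textnormal{arms}&b\geq3&b=2\\ \hline
\mathbb{T}_{6(b-2)+1}&[2,2],[2,2]&
 \n K;\n H;\n P_2,\n P_1;\n Q_2,\n Q_1&\textnormal{all CM modules }(E_6)\\
\mathbb{T}_{6(b-2)+3}&[3],[2,2]&
 \n K;\n H;\n P_1;\n Q_2,\n Q_1&(\two\theta,3);\n H;\n P_1;(\two,1),\n Q_1\\
\mathbb{T}_{6(b-2)+5}&[3],[3]&
 \n K;\n H;\n P_1;\n Q_1&(\two,1);\n H;\n P_1;\n Q_1\\ \hline
\mathbb{O}_{12(b-2)+1}&[2,2],[2,2,2]&
 \n N;\n F;\n E_2,\n E_1;\n D_3,\n D_2,\n D_1&\textnormal{all CM modules }(E_7)\\
\mathbb{O}_{12(b-2)+5}&[3],[2,2,2]&
 \n N;\n F;\n E_1;\n D_3,\n D_2,\n D_1&
 (\two,7);\n F;\n E_1;(\two'',4),(\two,1),\n D_1\\
\mathbb{O}_{12(b-2)+7}&[2,2],[4]&
 \n N;\n F;\n E_2,\n E_1;\n D_1&(\two',5);\n F;(\two,1),\n E_1;\n D_1\\
\mathbb{O}_{12(b-2)+11}&[3],[4]&
 \n N;\n F;\n E_1;\n D_1&(\two,1);\n F;\n E_1;\n D_1\\ \hline
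\mathbb{I}_{30(b-2)+1}&[2,2],[2,2,2,2]&
 \n M;\n C;\n B_2,\n B_1;\n A_4,\n A_3,\n A_2,\n A_1&
 \textnormal{all CM modules }(E_8)\\
\mathbb{I}_{30(b-2)+7}&[2,2],[2,3]&
 \n M;\n C;\n B_2,\n B_1;\n A_3,\n A_1&
 (\three',6);(\two,1);(\two',13),\n B_1;(\two,11),\n A_1\\
\mathbb{I}_{30(b-2)+11}&[3],[2,2,2,2]&
 \n M;\n C;\n B_1;\n A_4,\n A_3,\n A_2,\n A_1&
 (\two,19);\n C;\n B_1;(\two',13),(\two',7),(\two,1),\n A_1\\
\mathbb{I}_{30(b-2)+13}&[2,2],[3,2]&
 \n M;\n C;\n B_2,\n B_1;\n A_2,\n A_1&
 (\two',17);\n C;(\two',7),\n B_1;\n A_2,\n A_1\\
\mathbb{I}_{30(b-2)+17}&[3],[2,3]&
 \n M;\n C;\n B_1;\n A_3,\n A_1&(\two',13);\n C;\n B_1;(\two,1),\n A_1\\
\mathbb{I}_{30(b-2)+19}&[2,2],[5]&
 \n M;\n C;\n B_2,\n B_1;\n A_1&(\two,11);\n C;(\two,1),\n B_1;\n A_1\\
\mathbb{I}_{30(b-2)+23}&[3],[3,2]&
 \n M;\n C;\n B_1;\n A_2,\n A_1&(\two',7);\n C;\n B_1;\n A_2,\n A_1\\
\mathbb{I}_{30(b-2)+29}&[3],[5]&
 \n M;\n C;\n B_1;\n A_1&(\two,1);\n C;\n B_1;\n A_1
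\end{array}
\]}
\end{thm}

\begin{proof}
By Theorem~\ref{wunram} it suffices to name $\rho_C$ for each exceptional
curve $C$. Parts (a) and (b) are Lemmas~\ref{A} and \ref{D}. In (c) the groups
with $m=1$ lie in $SL(2,\C)$, so all their CM modules are special. For the
others, Lemma~\ref{few} shows that $J=\{0\}$ for every curve if $b\geq3$, and
exactly for the entries of \eqref{arms} which are not underlined if $b=2$. By
Corollary~\ref{position} such a curve gives the rank one module containing
$f^{i_t}$. The remaining curves are covered by Lemmas~\ref{T}, \ref{O} and
\ref{I}.
\end{proof}

\begin{remark}
For $b=2$ the pictures in \cite[Theorem 10.1]{IW10} show only columns $0$ to
$2m$. By \eqref{period}, $\n F$ appears there in column $2$ for $\mathbb{O}_5$,
and $\n B_1$ in column $6$ for $\mathbb{I}_7$, while $\n C$ appears in column
$8$ for $\mathbb{I}_{11}$ and in column $4$ for $\mathbb{I}_{13}$. For
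$\mathbb{T}_3$ the module $\n H=(\one,6)=(\theta^2,0)$ is drawn twice.
\end{remark}

\begin{thebibliography}{Wun88}

\bibitem[Art66]{Art66}
M.~Artin, \emph{On isolated rational singularities of surfaces},
Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem[AV85]{AV85}
M.~Artin and J.-L.~Verdier, \emph{Reflexive modules over rational double
points}, Math. Ann. \textbf{270} (1985), 79--82.

\bibitem[Aus86]{Aus86}
M.~Auslander, \emph{Rational singularities and almost split sequences},
Trans. Amer. Math. Soc. \textbf{293} (1986), 511--531.

\bibitem[AR86]{AR86}
M.~Auslander and I.~Reiten, \emph{McKay quivers and extended Dynkin diagrams},
Trans. Amer. Math. Soc. \textbf{293} (1986), 293--301.

\bibitem[Bri68]{Bri68}
E.~Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen},
Invent. Math. \textbf{4} (1968), 336--358.

\bibitem[Bry96]{Bry96}
J.-L.~Brylinski, \emph{A correspondence dual to McKay's},
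arXiv:alg-geom/9612003.

\bibitem[Esn85]{Esn85}
H.~Esnault, \emph{Reflexive modules on quotient surface singularities},
J. Reine Angew. Math. \textbf{362} (1985), 63--71.

\bibitem[GV83]{GV83}
G.~Gonzalez-Sprinberg and J.-L.~Verdier, \emph{Construction g\'eom\'etrique de
la correspondance de McKay}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983),
409--449.

\bibitem[IW10]{IW10}
O.~Iyama and M.~Wemyss, \emph{The classification of special Cohen-Macaulay
modules}, Math. Z. \textbf{265} (2010), 41--83; arXiv:0809.1958.

\bibitem[IW19]{IW19}
O.~Iyama and M.~Wemyss, \emph{Weighted projective lines and rational surface
singularities}, \'Epijournal G\'eom. Alg\'ebrique \textbf{3} (2019), Art.~13.

\bibitem[Kle84]{Kle84}
F.~Klein, \emph{Vorlesungen \"uber das Ikosaeder}, Teubner, Leipzig, 1884.

\bibitem[Lau72]{Lau72}
H.~Laufer, \emph{On rational singularities}, Amer. J. Math. \textbf{94}
(1972), 597--608.

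\bibitem[N\'em05]{Nem05}
A.~N\'emethi, \emph{On the Ozsv\'ath-Szab\'o invariant of negative definite
plumbed $3$-manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem[NdC09]{NdC09}
\'A.~Nolla de Celis, \emph{$G$-graphs and special representations for binary
dihedral groups in $GL(2,\C)$}, arXiv:0905.1190.

\bibitem[Rie77]{Rie77}
O.~Riemenschneider, \emph{Die Invarianten der endlichen Untergruppen von
$GL(2,\C)$}, Math. Z. \textbf{153} (1977), 37--50.

\bibitem[Ros04]{Ros04}
W.~Rossmann, \emph{McKay's correspondence and characters of finite subgroups
of $SU(2)$}, in Noncommutative harmonic analysis, Progr. Math. \textbf{220},
Birkh\"auser, 2004.

\bibitem[Spr74]{Spr74}
T.~A.~Springer, \emph{Regular elements of finite reflection groups},
Invent. Math. \textbf{25} (1974), 159--198.

\bibitem[VdB04]{VdB04}
M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings},
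Duke Math. J. \textbf{122} (2004), 423--455.

\bibitem[Wun87]{Wun87}
J.~Wunram, \emph{Reflexive modules on cyclic quotient surface singularities},
Lecture Notes in Math. \textbf{1273}, Springer, 1987, 221--231.

\bibitem[Wun88]{Wun88}
J.~Wunram, \emph{Reflexive modules on quotient surface singularities},
Math. Ann. \textbf{279} (1988), 583--598.

\end{thebibliography}
\end{document}
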